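\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vt}{\vartheta}

\title{The sharp class of Dirichlet data for the generalised Dean--Kawasaki equation with correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\small
\begin{center}
ABSTRACT. We determine the time-independent Dirichlet data $\bar f$ for which the generalised Dean--Kawasaki equation with non-degenerate correlated noise is well posed on a bounded $C^2$ domain. For the classical equation, a non-zero stochastic kinetic solution can exist only if $\bar f$ and $\log\bar f$ are integrable on the boundary. Under this condition there is exactly one solution for each initial datum. In particular zero boundary data are not admissible, contrary to a statement in \cite{Pop}. The criterion extends to $\Phi(\rho)=\rho^m$ and $\sigma(\rho)=\rho^\alpha$ for all $m,\alpha>0$, including noise coefficients rougher than the square root. Well-posedness also holds for time-dependent data, and for degenerate square-root noise when the data are bounded away from zero.
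\end{center}
\vspace{10pt}
\textbf{MSC2020 subject classification:} \hspace{5pt}60H15, 35K65, 35K67, 82B31\\
\textbf{Keywords:}\hspace{5pt} Dean--Kawasaki equation, kinetic solution, Dirichlet problem, non-existence
\normalsize

\section{Introduction}
Let $U\subset\R^d$ be a bounded, connected $C^2$ domain, let $T>0$ and put $\Gamma=\partial U\times(0,T)$. We ask for which measurable $\bar f\geq0$ the problem
\begin{equation}\label{eq:DK}
\begin{cases}
\partial_t\rho=\Delta\Phi(\rho)-\nabla\cdot(\sigma(\rho)\circ\dot\xi^F+\nu(\rho))&\text{in }U\times(0,T],\\
\Phi(\rho)=\bar f&\text{on }\Gamma,\\
\rho(\cdot,0)=\rho_0&\text{in }U,
\end{cases}
\end{equation}
is well posed. The noise is $\xi^F=\sum_kf_k(x)B^k_t$, and we call it \emph{non-degenerate} if $F_1=\sum_kf_k^2$ is bounded away from zero. Popat \cite{Pop} studied \eqref{eq:DK} for time-independent data which are constant or have Sobolev regularity along $\partial U$. We show that solvability is decided by an integrability condition. Set
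\[
b=\Phi^{-1}(\bar f),\qquad \Sigma(\xi)=\int_1^\xi\sigma'(s)^2\,ds,\qquad \Psi(\xi)=\Phi(\xi)-\Phi(1)+\Sigma(\xi).
\]
Let $r(x)=\operatorname{dist}(x,\partial U)$ and $L^1_r=L^1(U,r\,dx)$. Solutions are understood in the sense of Definition \ref{def:sol}.

\begin{theorem}[Well-posedness]\label{thm:main}
Let Assumptions \ref{asm:noise} and \ref{asm:coef} hold, let $\rho_0\in L^1(\Omega;L^1_r)$ be non-negative and $\mathcal F_0$-measurable, and suppose that
\begin{equation}\label{eq:cond}
\Psi(b)\in L^1(\Gamma).
\end{equation}
Then \eqref{eq:DK} has a unique stochastic kinetic solution. It depends continuously, in probability in $C([0,T];L^1_r)$, on $(\rho_0,\Psi(b))\in L^1(\Omega;L^1_r)\times L^1(\Gamma)$. If two such solutions have boundary data $b^1\leq b^2$, then almost surely
\begin{equation}\label{eq:contr}
\sup_{t\in[0,T]}\|(\rho^1(t)-\rho^2(t))_+\|_{L^1(U)}\leq\|(\rho^1_0-\rho^2_0)_+\|_{L^1(U)}.
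\end{equation}
\end{theorem}

\begin{theorem}[Non-existence]\label{thm:non}
Let Assumptions \ref{asm:noise} and \ref{asm:coef} hold. If $b$ does not depend on time and \eqref{eq:cond} fails, then \eqref{eq:DK} has no stochastic kinetic solution, except possibly $\rho\equiv0$ when $\rho_0=0$ and $b=0$.
\end{theorem}

For non-degenerate noise and $\nu=0$ the assumptions hold for $\Phi(\xi)=\xi^m$ and $\sigma(\xi)=\xi^\alpha$ with any $m,\alpha>0$. The criterion then reads
\[
\bar f+|\log\bar f|\in L^1(\Gamma)\quad\text{if }\alpha=\tfrac12,\qquad\qquad \bar f+\bar f^{(2\alpha-1)/m}\in L^1(\Gamma)\quad\text{if }\alpha\neq\tfrac12.
\]
In the case $\sigma=\Phi^{1/2}$ with $m>1$ it is just $\bar f\in L^1(\Gamma)$, and the noise is allowed to degenerate. The next result allows degenerate noise for the square root.

\begin{theorem}[Degenerate noise]\label{thm:deg}
Let Assumption \ref{asm:noise} and points 1 and 2 of Assumption \ref{asm:coef} hold, and let $\sigma\sigma'$ be bounded on $(0,1]$. Fix $b_0>0$. Then Theorem \ref{thm:main} holds for boundary data $b\geq b_0$, in the class of solutions whose kinetic measure satisfies
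\begin{equation}\label{eq:unw}
\liminf_{\beta\to0}\beta^{-1}\E\,q(U\times[\beta,2\beta]\times[0,T])=0.
\end{equation}
\end{theorem}

One case is not decided here: the noise degenerates, $\Sigma(0)=-\infty$, and $b$ is not bounded away from zero.

\subsection{Background and relevant literature}
The equation goes back to Dean \cite{Dea} and Kawasaki \cite{Kaw}. Fehrman and Gess \cite{FG} proved its well-posedness on the torus with correlated noise, building on the kinetic formulation of \cite{LPT,CP}. Our notion of solution and the doubling of variables in Lemma \ref{lem:kato} are adapted from their work. Their theory requires $\sigma^2(\xi)\leq c\xi$ near zero, which excludes the fast diffusion equation with its natural coefficient $\sigma=\Phi^{1/2}$. For the square root it also requires $\nabla\cdot F_2=0$, where $F_2=\frac12\nabla F_1$.

Fehrman \cite{Feh} treated non-stationary, uniformly elliptic square-root noise with no-flux boundary conditions. He showed by an $H^{-1}$ estimate that the It\^o correction makes $\log\rho$ integrable, and deduced that a solution is either zero or positive almost everywhere. Proposition \ref{prop:low} uses a truncated version of that estimate, and Section \ref{sec:deg} uses a weak form of that dichotomy.

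Zero Dirichlet data with smooth $\sigma$ were treated by Clini \cite{Cli} and by Du, Liu and Wang \cite{DLW}. The closest work is \cite{Pop}, and the ergodic theory of Popat and Wu \cite{PW} is set in the same class of boundary data. The torsion function was used as a weight by Dareiotis, Gess and Tsatsoulis \cite{DGT}, and exponential weights appear in \cite{PW}. We combine the two.

The existence theorem of \cite{Pop} is stated for all constant data, including zero. Proposition \ref{prop:low} shows that it fails for $\bar f=0$ when $\sigma(\rho)=\sqrt\rho$ and the noise is non-degenerate. The reason is that the It\^o correction is then a logarithmic diffusion. For deterministic equations of that type, non-existence is known from the work of V\'azquez \cite{Vaz}.

To our knowledge, the necessary condition, well-posedness for merely integrable or time-dependent boundary data, and the range $\alpha<\frac12$ are new.

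\subsection{Organisation and main contributions}
Section \ref{sec:setup} defines solutions and extends the kinetic equation to test functions which vanish linearly at $\partial U$. The boundary data then enter only through one surface integral, which is why they need no regularity.

Section \ref{sec:uniq} proves a stability theorem. Its main ingredient is the uniform integrability of $\Psi(\rho)$, which replaces the bound $\sigma^2\leq c\xi$. The theorem gives uniqueness. In Section \ref{sec:ex} it also shows that regularised solutions form a Cauchy sequence, which gives existence. Section \ref{sec:non} proves Theorem \ref{thm:non}. Section \ref{sec:last} proves Theorem \ref{thm:deg} and shows that, for smooth data, our solution has all the regularity required in \cite{Pop}.

\section{Setup and kinetic formulation}\label{sec:setup}
We write $\iint$ for the integral over $U\times(0,T)$ and $\partial_n$ for the inward normal derivative. The letter $\tau$ denotes a stopping time with values in $[0,T]$, and $C,c$ are positive running constants. For $n\geq2$, $T_n$ is the projection of $\R$ onto $I_n=[1/n,n]$. We fix a smooth $\theta$ with $\theta=0$ on $(-\infty,1]$, $\theta=1$ on $[2,\infty)$ and $\theta'>0$ on $(1,2)$, and put $\theta_s=\theta(\cdot/s)$.

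\subsection{The noise and the coefficients}
The $B^k$ are independent $d$-dimensional Brownian motions for a complete, right-continuous filtration $(\mathcal F_t)$, and $f_k\in C^1(U)$. Put
\[
F_1=\sum_kf_k^2,\qquad F_2=\sum_kf_k\nabla f_k,\qquad F_3=\sum_k|\nabla f_k|^2.
\]

\begin{assumption}[Noise]\label{asm:noise}
The functions $F_1$, $F_3$ and $\nabla\cdot F_2$ are bounded on $U$.
\end{assumption}

Then $|F_2|^2\leq F_1F_3$ and $\nabla F_1=2F_2$, so $F_1$ is Lipschitz on $\bar U$. For $u\geq0$ let $\sigma^*(u)$ be the supremum of $\sigma^2(\xi)/\xi$ over all $\xi>0$ between $u$ and $1$.

\begin{assumption}[Coefficients]\label{asm:coef}\leavevmode
\begin{enumerate}
\item $\Phi,\sigma,\nu$ are continuous on $[0,\infty)$. On $(0,\infty)$ we have $\Phi,\sigma\in C^{1,1}_{loc}$, $\nu\in C^1$ and $\Phi'>0$. Moreover $\Phi(0)=\sigma(0)=0$ and $\Phi(\infty)=\infty$.
\item On $[1,\infty)$ we have $|\nu|+|\sigma\sigma'|\leq C(1+\Psi)$. If the noise is degenerate, then also $\Sigma\leq C(1+\Phi)$.
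\item One of the following holds.
\begin{itemize}
\item[(R)] $\Sigma(0)>-\infty$, and $\sigma\sigma'(\xi)\to0$ as $\xi\to0$.
\item[(S)] $\Sigma(0)=-\infty$, the noise is non-degenerate, and on $(0,1]$ we have $|\sigma\sigma'|\leq C(1+\sigma^*)$ and $\sigma^*\leq C(1+|\Sigma|)$.
\end{itemize}
\end{enumerate}
\end{assumption}

The power $\sigma=\xi^\alpha$ falls under (R) if $\alpha>\frac12$ and, for non-degenerate noise, under (S) if $0<\alpha\leq\frac12$. For general coefficients, Assumption \ref{asm:coef} neither implies nor is implied by the assumptions of \cite{Pop}.

Let $A(x,\xi)=\Phi(\xi)-\Phi(1)+\frac12F_1(x)\Sigma(\xi)$. We usually suppress $x$. By Cauchy--Schwarz, $\sigma^*\leq2\sigma^2(1)+2\Sigma$ on $[1,\infty)$. Hence, on $U\times(0,\infty)$,
\begin{equation}\label{eq:struct}
\sigma^*+|\sigma\sigma'|+|\nu|+|\Psi|\leq C(1+|A|)\leq C(1+|\Psi|).
\end{equation}

\subsection{Definition of stochastic kinetic solution}
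The It\^o form of \eqref{eq:DK} is $d\rho=\nabla\cdot J(\rho)\,dt-\sum_kg_k(\rho)\cdot dB^k$, where
\[
J(u)=\big(\Phi'(u)+\tfrac12F_1\sigma'(u)^2\big)\nabla u+\tfrac12\sigma\sigma'(u)F_2-\nu(u),\qquad g_k(u)=f_k\sigma'(u)\nabla u+\sigma(u)\nabla f_k.
\]
For a test function $\psi(x,\xi)$ set
\[
\D(u;\psi)=-\Big(\Phi'(u)\nabla u+\tfrac12\sigma'(u)\sum_kf_kg_k(u)\Big)\cdot\nabla_x\psi+\tfrac12\sigma(u)\sum_k\nabla f_k\cdot g_k(u)\,\partial_\xi\psi-\psi\,\nu'(u)\cdot\nabla u,
\]
with $\psi$ and its derivatives evaluated at $(x,u(x))$.

A \emph{kinetic measure} is a random non-negative Radon measure $q$ on $U\times(0,\infty)\times[0,T]$ such that $t\mapsto\int_0^t\int\psi\,dq$ is predictable for each $\psi\in C_c^\infty(U\times(0,\infty))$. We associate with it the measure
\[
Q(I)=\E\int_{U\times I\times[0,T]}r\,dq,\qquad I\subset(0,\infty).
\]
For $x$ near $\partial U$, let $x^*$ be the nearest boundary point.

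\begin{definition}\label{def:sol}
A stochastic kinetic solution of \eqref{eq:DK} is a non-negative predictable process $\rho\in L^1(\Omega\times[0,T];L^1_r)$, almost surely continuous in $L^1_r$ with $\rho(0)=\rho_0$, together with a kinetic measure $q$, such that the following hold.
\begin{enumerate}
\item Integrability: $\sigma^*(\rho)\in L^1(\Omega\times[0,T];L^1(U))$ and $\Psi(\rho)_+\in L^1(\Omega\times[0,T];L^1_{loc}(U))$.
\item Local regularity and boundary condition: $T_k\rho\in L^2(\Omega\times[0,T];H^1_{loc}(U))$ for every $k$, and
\[
\lim_{\gamma\to0}\gamma^{-1}\E\int_0^T\int_{\{r<\gamma\}}|\rho(x,t)-b(x^*,t)|\wedge1\,dx\,dt=0.
\]
\item Dissipation: almost surely $q\geq\delta_0(\xi-\rho)\Phi'(\xi)|\nabla\rho|^2$.
\item Decay: $\liminf s^{-1}Q([s,2s])=0$, both as $s\to0$ and as $s\to\infty$.
\item Kinetic equation: for all $\psi\in C_c^\infty(U\times(0,\infty))$ and $t\in[0,T]$, almost surely
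\begin{equation}\label{eq:kin}
\int_U\int_0^{\rho(x,\cdot)}\psi\,d\xi\,dx\,\Big|_0^t+\int_0^t\!\int\partial_\xi\psi\,dq=\int_0^t\!\int_U\D(\rho;\psi)-\sum_k\int_0^t\!\int_U\psi(x,\rho)g_k(\rho)\,dx\cdot dB^k.
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}[Comparison with \cite{Pop}]\label{rem:pop}
Points 3 and 5 are as in \cite{Pop}. Point 2 follows from the $H^1_0$ condition imposed there, and the decay at infinity is weaker than the one imposed there. The uniqueness assumptions of \cite{Pop} give $\sigma^*(u)\leq C(1+u+\sigma^2(u))$, so the first half of point 1 also holds there. The second half is used only in Proposition \ref{prop:high}, and under \eqref{eq:cond} it follows from the other conditions by Lemma \ref{lem:tail}.

The uniqueness theorem of \cite{Pop} assumes an almost sure version of \eqref{eq:unw}. We take the decay at zero in expectation, and insert the weight $r$. The heat equation on $(0,\pi)$ with $b=0$ explains this choice. Its solution $e^{-t}\sin x$ violates \eqref{eq:unw}, so the weight is needed. The function $e^{-4t}(\sin2x)_+$ satisfies everything except the decay at zero, so some decay is needed.
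\end{remark}

\subsection{The regularised equation}
We change the coefficients only outside $I_n$. Choose a smooth $\pi_n:\R\to(\frac1{2n},2n)$ with $0\leq\pi_n'\leq1$ which is the identity on $I_n$, is locally constant outside $(\frac1{2n},2n)$, and satisfies $|\Psi\circ\pi_n-\Psi\circ T_n|\leq1$. Choose a smooth $\eta_n$ with $\one_{I_n}\leq\eta_n\leq\one_{(1/2n,2n)}$ and $|\xi\eta_n'|\leq C$. Put
\[
\Phi_n(\xi)=\Phi(1)+\int_1^\xi\Phi'\circ\pi_n,\qquad\sigma_n=\eta_n\,(\sigma\circ\pi_n),\qquad\nu_n=\nu\circ\pi_n.
\]
The product rule gives, on $(0,\infty)$,
\[
\sigma_n^*+|\sigma_n\sigma_n'|\leq C(\sigma^*+|\sigma\sigma'|)\circ\pi_n,\qquad|\Sigma_n|\leq C(|\Sigma|+\sigma^*)\circ\pi_n,\qquad|A_n|\geq|A\circ T_n|.
\]
So \eqref{eq:struct} holds for the regularised coefficients, uniformly in $n$. A \emph{regularised solution of order $n$} is a stochastic kinetic solution for these coefficients, with boundary data in $I_n$ and values in $[\frac1{2n},2n]$. Functions such as $A$ and $\Psi$, when evaluated at a regularised solution, are always built from its own coefficients.

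\subsection{The kinetic equation up to the boundary}
Let $\zeta$ be smooth on $(0,\infty)$ with $\zeta'$ of compact support. For $h\in\{\Phi,\Sigma,\sigma,\nu\}$ write $h_\zeta(u)=\int_1^u\zeta h'\,d\xi$, and set
\begin{gather*}
S_\zeta(u)=\int_1^u\zeta\,d\xi,\qquad R_\zeta(u)=\int_1^u\zeta'\sigma\sigma'\,d\xi,\qquad A_\zeta=\Phi_\zeta+\tfrac12F_1\Sigma_\zeta,\\
G_\zeta=\nu_\zeta+\big(\Sigma_\zeta-\tfrac12\zeta\sigma\sigma'-\tfrac12R_\zeta\big)F_2,\qquad H_\zeta=\tfrac12F_3\sigma^2\zeta'-\tfrac12R_\zeta\nabla\cdot F_2.
\end{gather*}
These are linear in $\zeta$. If $\zeta$ has compact support, they are bounded and continuous in $u\in[0,\infty)$. For such $\zeta$, for $\varphi\in C_c^\infty(U)$, and for $u$ with truncations in $H^1_{loc}$, integration by parts gives
\begin{equation}\label{eq:ibp}
\int_U\D(u;\varphi\zeta)=\int_U\big(A_\zeta(u)\Delta\varphi+G_\zeta(u)\cdot\nabla\varphi+H_\zeta(u)\varphi\big).
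\end{equation}

Fix $p>\max(d,2)$ and let $\mathcal T=\{\varphi\in W^{2,p}(U):\varphi|_{\partial U}=0\}\subset C^1(\bar U)$. Let $\phi\in\mathcal T$ solve $-\Delta\phi=1$. We use the $W^{2,p}$ theory, the Hopf lemma, and the $C^2$ regularity of $r$ near $\partial U$ from \cite[Ch.~3, 9, 14]{GT}. In particular $cr\leq\phi\leq Cr$, and $|\nabla\phi|\geq c$ on a fixed collar $\{r<r_0\}$.

\begin{lemma}\label{lem:bdry}
Let $\rho$ be a stochastic kinetic solution. Then $Q$ is finite on compact subsets of $(0,\infty)$. For $\zeta\in C_c^\infty((0,\infty))$ and $\varphi\in\mathcal T$, almost surely for all $t$,
\begin{align}\label{eq:E}
\int_US_\zeta(\rho)\varphi\,\Big|_0^t+\int_0^t\!\int\zeta'\varphi\,dq={}&\int_0^t\!\int_U\big(A_\zeta(\rho)\Delta\varphi+G_\zeta(\rho)\cdot\nabla\varphi+H_\zeta(\rho)\varphi\big)\nonumber\\
&+\int_0^t\!\int_{\partial U}A_\zeta(b)\partial_n\varphi+\sum_k\int_0^tN_k^\zeta(\varphi)\cdot dB^k,
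\end{align}
where $N_k^\zeta(\varphi)=\int_U\big(\sigma_\zeta(\rho)\nabla(f_k\varphi)-\zeta\sigma(\rho)\varphi\nabla f_k\big)$.
\end{lemma}

\begin{proof}
By \eqref{eq:kin}, \eqref{eq:ibp} and density, \eqref{eq:E} holds for $\varphi^\epsilon=\theta(r/\epsilon)\varphi$. These functions converge to $\varphi$ in $H^1(U)$. Since $\nabla\varphi=\partial_n\varphi(x^*)\nabla r+o(1)$ and $\varphi=r\,\partial_n\varphi(x^*)+o(r)$ near $\partial U$,
\[
\Delta\varphi^\epsilon=\theta(s)\Delta\varphi+\epsilon^{-1}\big[(2\theta'(s)+s\theta''(s))\,\partial_n\varphi(x^*)+o(1)\big]\one_{\{1<s<2\}},\qquad s=r/\epsilon.
\]
We have $\int(2\theta'+s\theta'')\,ds=1$, and $A_\zeta$ is bounded and uniformly continuous. By the boundary condition, the right hand side of \eqref{eq:E} for $\varphi^\epsilon$ therefore converges in $L^1(\Omega)$ to the one stated.

Given a compact $I$, choose $K=[M,2M]$ above $I$ with $Q(K)<\infty$, and $\zeta$ with $\zeta'\geq\one_I-C\one_K$. Taking $\varphi=\phi$ and using monotone convergence gives
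\begin{equation}\label{eq:QI}
Q(I)\leq C_{I,K}(1+Q(K)).
\end{equation}
For general $\zeta$ and $\varphi$, the measure term now converges by dominated convergence. It is right-continuous in $t$ and all other terms are continuous, so the null set can be chosen independently of $t$.
\end{proof}

\section{Uniqueness}\label{sec:uniq}
\subsection{Cutoff functions and weights}
For $0<\beta\leq\frac14$ and $M\geq2$ let $\vt=\theta_\beta+\theta_M-1$. This function is non-decreasing. It equals $-1$ below $\beta$, $0$ on $[2\beta,M]$, and $1$ above $2M$. Thus $S_\vt$ and $A_\vt$ are non-negative and measure the tails of $u$ and of $A(u)$. We write $\vt\to0$ to mean $\beta\to0$ and $M\to\infty$. We say that $\tilde\vt$ lies \emph{outside} $\vt$ if $2\tilde\beta\leq\beta$ and $\tilde M\geq2M$.

In case (S) let $\mu=0$. In case (R) let
\[
\mu(\beta)=\sup_{0<\xi\leq2\beta}\big(|\nu(\xi)-\nu(0)|+|\sigma\sigma'(\xi)|+\Sigma(\xi)-\Sigma(0)\big),
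\]
which tends to zero with $\beta$. Define the bounded function
\[
e_\vt(u)=(1+\Psi(u\wedge2M))\one_{\{u>M\}}+\begin{cases}(1+|\Psi(u\vee\beta)|)\one_{\{u<2\beta\}}&\text{in case (S)},\\ \mu(\beta)&\text{in case (R)}.\end{cases}
\]
For regularised coefficients we always assume $[\beta,2M]\subset I_n$. The constants below do not depend on $n$.

\begin{lemma}\label{lem:cut}
The following hold with $C$ independent of the cutoffs.
\begin{enumerate}
\item $|H_\vt|\leq Ce_\vt$ and $|H_\vt|+|R_\vt|\leq C\sigma^*$.
\item If $\tilde\vt$ lies outside $\vt$ and $\zeta=\vt-\tilde\vt$, then $0\leq A_\zeta\leq A_\vt$ and $|G_{|\zeta|}|=|G_\zeta|\leq C(A_\zeta+e_\vt)$.
\item For fixed $\vt_1$ and all $\vt$ close enough to $0$, we have $A_\vt+e_\vt\leq CA_{\vt_1}+\mu(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the functions $H_\vt,R_\vt,A_\zeta,G_\zeta$ vanish on $[2\beta,M]$. In case (R), the oscillations of $\nu$ and $\Sigma$ on $(0,2\beta]$ and the sizes of $\sigma\sigma'$ and $\sigma^2/\xi$ there are at most $C\mu(\beta)$. The same is true of the regularised coefficients. This gives the bounds involving $e_\vt$ for $u<2\beta$. In case (S), the range $u<2\beta$ is treated exactly like the range $u>M$, which we now consider.

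The first bound in point 1 follows from \eqref{eq:struct} and $|\xi\vt'|\leq C$. The second follows from $2R_\vt(u)=\vt'\sigma^2(u)-\int_1^u\vt''\sigma^2$ and $\int\xi|\vt''|\,d\xi\leq C$.

For point 2, let $\langle\cdot\rangle$ denote the average over $s\in[M,2M]$ and $\tilde s\in[\tilde M,2\tilde M]$ with densities $\vt'$ and $\tilde\vt'$. Then
\begin{gather*}
\zeta(u)=\langle\one_{\{s<u<\tilde s\}}\rangle,\qquad h_\zeta(u)=\langle h(u\wedge\tilde s)-h(u\wedge s)\rangle,\\
R_\zeta(u)=\langle\sigma\sigma'(s)\one_{\{s<u\}}-\sigma\sigma'(\tilde s)\one_{\{\tilde s<u\}}\rangle.
\end{gather*}
By \eqref{eq:struct} and the monotonicity of $A$,
\[
|G_\zeta(u)|\leq C\langle1+A(u\wedge\tilde s)\rangle=C\big(A_\zeta(u)+\langle1+A(u\wedge s)\rangle\big)\leq C(A_\zeta+e_\vt)(u).
\]

For point 3, note that $e_\vt(u)\leq C(1+A(2M_1)+A_{\vt_1}(u))$. Since $A(x,\xi)\to\infty$ uniformly in $x$, we have $A_{\vt_1}(u)\geq1+A(2M_1)$ for $u>M$ once $M$ is large.
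\end{proof}

For $\gamma\in(0,1]$ define
\[
\varphi_\gamma=1-e^{-\phi/\gamma}\in\mathcal T,\qquad w_\gamma=\gamma^{-1}e^{-\phi/\gamma},\qquad D_\gamma=-\Delta\varphi_\gamma=w_\gamma\big(1+\gamma^{-1}|\nabla\phi|^2\big).
\]
Since $\nabla\varphi_\gamma=w_\gamma\nabla\phi$, we have
\begin{equation}\label{eq:wt}
|\nabla\varphi_\gamma|\leq\min(\sqrt\gamma\,D_\gamma,\,Cw_\gamma),\qquad\int_Uw_\gamma\leq C,\qquad cr\leq\varphi_\gamma\leq\min(1,\phi/\gamma).
\end{equation}
On the collar we have $\gamma D_\gamma\geq cw_\gamma$. Off the collar, $w_\gamma\to0$ uniformly as $\gamma\to0$.

\subsection{A priori estimates and decay of the kinetic measure}\label{sec:apriori}

\begin{lemma}[Tail estimate]\label{lem:tail}
There is $\gamma_0>0$ with the following property. Let $\rho$ be a solution or a regularised solution whose boundary data satisfy \eqref{eq:cond}. Then $\E\iint|\Psi(\rho)|<\infty$, and for $\gamma\leq\gamma_0$,
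\begin{align}\label{eq:P}
\E\int_US_\vt(\rho(\tau))\varphi_\gamma&+\E\int_0^\tau\!\int\vt'\varphi_\gamma\,dq+\frac12\E\int_0^\tau\!\int_UA_\vt(\rho)D_\gamma\nonumber\\
&\leq\E\int_US_\vt(\rho_0)\varphi_\gamma+\frac C\gamma\int_\Gamma A_\vt(b)+C\,\E\iint e_\vt(\rho)(1+w_\gamma).
\end{align}
\end{lemma}

\begin{proof}
By point 4 of Definition \ref{def:sol} there is a sequence $\tilde\vt\to0$ with $\int\tilde\vt'\,dQ\to0$. Use \eqref{eq:E} with $\zeta=\vt-\tilde\vt$ and $\varphi=\varphi_\gamma$. By Lemma \ref{lem:cut} and \eqref{eq:wt}, for $\gamma$ small,
\[
|G_\zeta||\nabla\varphi_\gamma|\leq\tfrac12A_\zeta D_\gamma+Ce_\vt w_\gamma,\qquad|H_\zeta|\leq Ce_\vt+|H_{\tilde\vt}|.
\]
As $\tilde\vt\to0$, the functions $S_\zeta$ and $A_\zeta$ increase to $S_\vt$ and $A_\vt$. We obtain \eqref{eq:P} with the extra term $\limsup\E\iint|H_{\tilde\vt}(\rho)|$ on the right.

For a regularised solution this term is zero. Otherwise it is at most $C\,\E\iint\sigma^*(\rho)<\infty$. Hence $A_\vt(\rho)$ is integrable, and so is $\Psi(\rho)$. In case (S) this forces $\rho>0$ almost everywhere. In both cases $e_{\tilde\vt}(\rho)\to0$ in $L^1$ by dominated convergence, so the extra term vanishes.
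\end{proof}

Call a sequence $(\rho_n)$ \emph{admissible} if each $\rho_n$ is either a solution or a regularised solution of order $n$, the initial data $\rho_{0,n}$ converge in $L^1(\Omega;L^1_r)$, and the boundary data satisfy $\Psi(b_n)\to\Psi(b)$ in $L^1(\Gamma)$. For such a sequence put
\begin{align*}
Z(\vt)&=\limsup_n\Big[\sup_\tau\E\int_US_\vt(\rho_n(\tau))\,r+\int\vt'\,dQ_n+\E\iint(A_\vt+e_\vt)(\rho_n)\Big],\\
W(\vt,\gamma)&=\limsup_n\E\iint(A_\vt+e_\vt)(\rho_n)\,w_\gamma.
\end{align*}

\begin{lemma}[Uniform decay]\label{lem:unif}
For an admissible sequence, $\limsup_n\E\iint|\Psi(\rho_n)|<\infty$, and $\limsup_nQ_n(I)<\infty$ for compact $I$. Moreover
\[
\lim_{\vt\to0}Z(\vt)=0,\qquad\lim_{\vt\to0}\limsup_{\gamma\to0}W(\vt,\gamma)=0.
\]
\end{lemma}

\begin{proof}
Take $\gamma=\gamma_0$ in \eqref{eq:P}, and note that $D_{\gamma_0}\geq c$. Since $e_\vt$ is bounded, $Z(\vt)$ is finite for each $\vt$. With \eqref{eq:struct} and \eqref{eq:QI} this gives the first two claims. The convergence of the data implies that the two data terms in \eqref{eq:P} tend to zero as $n\to\infty$ and then $\vt\to0$.

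Choose cutoffs $\vt_j$, each outside the previous one, with
\[
1+\Psi(M_{j+1})\geq2(1+\Psi(2M_j)).
\]
In case (S) require also $1+|\Psi(2\beta_{j+1})|\geq2(1+|\Psi(\beta_j)|)$, and in case (R) require $\mu(\beta_j)\leq2^{-j}$. Summing a geometric series gives
\[
\sum_{j\leq2N}e_{\vt_j}(\rho_n)\leq C(1+|\Psi(\rho_n)|)
\]
for all $N$ and all $n$ large depending on $N$. So for each such $n$ there is $j\in(N,2N]$ with $\E\iint e_{\vt_j}(\rho_n)\leq C/N$. Apply \eqref{eq:P} to this $\vt_j$, and use $A_{\vt_{2N}}\leq A_{\vt_j}$. We get
\[
\lim_{N\to\infty}\limsup_n\E\iint A_{\vt_{2N}}(\rho_n)=0.
\]
By point 3 of Lemma \ref{lem:cut}, $\limsup_n\E\iint e_\vt(\rho_n)\to0$ as $\vt\to0$. Inserting this in \eqref{eq:P} shows that $Z(\vt)\to0$.

Finally, multiply \eqref{eq:P} by $\gamma$, and let $n\to\infty$ and then $\gamma\to0$. The term with $e_\vt$ vanishes because $e_\vt$ is bounded. The initial term vanishes because $\gamma\varphi_\gamma\leq\gamma\wedge\phi$. Using $\gamma D_\gamma\geq cw_\gamma$ on the collar, and the first claim off it, we find
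\[
\limsup_{\gamma\to0}\limsup_n\E\iint A_\vt(\rho_n)w_\gamma\leq C\int_\Gamma A_\vt(b).
\]
The right hand side tends to zero as $\vt\to0$. Point 3 of Lemma \ref{lem:cut} now gives the claim about $W$.
\end{proof}

\subsection{Uniqueness proof}
Given two solutions and a function $h$, write $[h]=h(\rho^1\vee\rho^2)-h(\rho^1\wedge\rho^2)$. On $\Gamma$ the same symbol is formed with $b^1$ and $b^2$.

\begin{lemma}[Kato inequality]\label{lem:kato}
Let $0\leq\zeta\in C_c^\infty((0,\infty))$ and $0\leq\varphi\in\mathcal T$. Let $\rho^1,\rho^2$ be solutions or regularised solutions whose coefficients agree near $\operatorname{supp}\zeta$. Then
\begin{align}\label{eq:K}
\E\int_U[S_\zeta]\varphi\,\Big|_0^\tau\leq{}&\E\int_0^\tau\!\int_U\big([A_\zeta]\Delta\varphi+[G_\zeta]\cdot\nabla\varphi+[H_\zeta]\varphi\big)\nonumber\\
&+\E\int_0^\tau\!\int_{\partial U}[A_\zeta]\partial_n\varphi+2\E\int|\zeta'|\varphi\,d(q^1+q^2).
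\end{align}
\end{lemma}

\begin{proof}
First let $\varphi\in C_c^\infty(U)$ and $\psi=\varphi\zeta$. Let $\kappa^\epsilon$ and $\kappa^\delta$ be even mollifiers in $x$ and in $\xi$, and let $X^i(x,\eta,t)$ be the mollification of $\one_{\{0<\xi<\rho^i\}}$. By \eqref{eq:kin}, $X^i(x,\eta,\cdot)$ is a continuous semimartingale for $(x,\eta)\in\operatorname{supp}\psi$. Apply It\^o's product rule to $X^1(1-X^2)$, integrate against $\psi$, stop at $\tau$ and take expectations.

The equation for $\rho^1$ is then tested with the mollification of $(1-X^2)\psi$, and the equation for $\rho^2$ with that of $-X^1\psi$. In the measure terms, the part in which $\partial_\eta$ falls on $X^j$ is non-positive, because $\partial_\eta X^j\leq0$. There we replace $q^i$ by its lower bound from point 3 of Definition \ref{def:sol}. The part in which $\partial_\eta$ falls on $\psi$ is bounded in absolute value.

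Now let $\epsilon\to0$, using the local $H^1$ regularity. With $\kappa_i=\kappa^\delta(\eta-\rho^i)$, the limits satisfy $\nabla X^i=\kappa_i\nabla\rho^i$ and $\partial_\eta X^i=-\kappa_i$. We obtain
\begin{align*}
\E\int_U\!\int X^1(1-X^2)\psi\,d\eta\,\Big|_0^\tau\leq{}&\E\int\kappa^\delta*|\partial_\xi\psi|\,d(q^1+q^2)\\
&+\E\int_0^\tau\!\int_U\!\int\Big(\kappa_1(1-X^2)\D_\eta(\rho^1)-\kappa_2X^1\D_\eta(\rho^2)+\kappa_1\kappa_2\psi\,\mathcal E\Big)d\eta.
\end{align*}
Here $\D_\eta(u)$ is $\D(u;\psi)$ with $\psi$ and its derivatives evaluated at $(x,\eta)$. The term $\mathcal E$ contains the covariation and all terms in which a derivative falls on $X^j$. It is the sum over $(i,j)\in\{(1,2),(2,1)\}$ of
\[
\Phi'(\rho^i)\nabla\rho^i\cdot(\nabla\rho^j-\nabla\rho^i)+\frac12\sum_kg_k(\rho^i)\cdot\Big(f_k\big(\sigma'(\rho^i)-\sigma'(\rho^j)\big)\nabla\rho^j+\big(\sigma(\rho^i)-\sigma(\rho^j)\big)\nabla f_k\Big).
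\]
Since $\Phi',\sigma,\sigma'$ are Lipschitz near $\operatorname{supp}\zeta$, on the relevant set
\[
\mathcal E\leq-\Phi'(\rho^1)|\nabla\rho^1-\nabla\rho^2|^2+C|\rho^1-\rho^2|\big(1+|\nabla\rho^1|^2+|\nabla\rho^2|^2\big).
\]
Also $\int\kappa_1\kappa_2\,d\eta\leq C\delta^{-1}\one_{\{|\rho^1-\rho^2|\leq2\delta\}}$. By dominated convergence, the contribution of $\mathcal E$ has non-positive upper limit as $\delta\to0$.

Both $\int\kappa_1(1-X^2)\,d\eta$ and $\int\kappa_2X^1\,d\eta$ converge to $\one_{\{\rho^1>\rho^2\}}+\frac12\one_{\{\rho^1=\rho^2\}}$. Moreover $\nabla\rho^1=\nabla\rho^2$ almost everywhere on $\{\rho^1=\rho^2\}$. So the remaining drift converges to $\one_{\{\rho^1>\rho^2\}}(\D(\rho^1;\psi)-\D(\rho^2;\psi))$. Adding the inequality with $\rho^1$ and $\rho^2$ exchanged gives
\begin{equation}\label{eq:Kloc}
\E\int_U[S_\zeta]\varphi\,\Big|_0^\tau\leq\E\int_0^\tau\!\int_U\big(\D(\rho^1\vee\rho^2;\psi)-\D(\rho^1\wedge\rho^2;\psi)\big)+2\E\int|\zeta'|\varphi\,d(q^1+q^2).
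\end{equation}
By \eqref{eq:ibp} this is \eqref{eq:K} for compactly supported $\varphi$. The functions $\rho^1\vee\rho^2$ and $\rho^1\wedge\rho^2$ have boundary values $b^1\vee b^2$ and $b^1\wedge b^2$. The limit taken in Lemma \ref{lem:bdry} therefore extends \eqref{eq:K} to $\mathcal T$.
\end{proof}

\begin{theorem}[Stability]\label{thm:stab}
Every admissible sequence satisfies
\[
\lim_{n,m\to\infty}\sup_\tau\E\|\rho_n(\tau)-\rho_m(\tau)\|_{L^1_r}=0.
\]
In particular it is Cauchy in $L^1(\Omega\times[0,T];L^1_r)$, and in probability in $C([0,T];L^1_r)$.
\end{theorem}

\begin{proof}
Fix $\vt_0$, let $\vt$ lie outside $\vt_0$, and put $\zeta_0=1-|\vt_0|$ and $\zeta=1-|\vt|$. For large $n$ and $m$ we apply \eqref{eq:K} to $\rho_n$ and $\rho_m$, with $\zeta$ and $\varphi_\gamma$.

The function $G_{\zeta_0}$ is Lipschitz in $u$ and locally constant outside $[\beta_0,2M_0]$. On that interval $\partial_uA_\zeta\geq\Phi'$ is bounded below. Hence $|[G_{\zeta_0}]|\leq C_0[A_\zeta]$, where $C_0$ depends only on $\vt_0$. Since $\zeta-\zeta_0=|\vt_0-\vt|$, Lemma \ref{lem:cut} gives
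\[
|[G_\zeta]|\leq C_0[A_\zeta]+C(A_{\vt_0}+e_{\vt_0})(\rho_n)+C(A_{\vt_0}+e_{\vt_0})(\rho_m).
\]
If $C_0\sqrt\gamma\leq1$, the first term is absorbed by $[A_\zeta]\Delta\varphi_\gamma$, because of \eqref{eq:wt}.

For the other terms we use $|H_\zeta|\leq Ce_\vt$ and $|\zeta'|=\vt'$. On $\Gamma$ we have $[A_\zeta]\leq C|\Psi(b_n)-\Psi(b_m)|$. So for fixed $\gamma$ the initial and boundary terms vanish as $n,m\to\infty$. Finally,
\[
|\rho_n-\rho_m|\leq[S_\zeta]+S_\vt(\rho_n)+S_\vt(\rho_m).
\]
Together these bounds give
\[
\limsup_{n,m}\sup_\tau\E\|\rho_n(\tau)-\rho_m(\tau)\|_{L^1_r}\leq CW(\vt_0,\gamma)+C_\gamma Z(\vt).
\]
Let $\vt\to0$, then $\gamma\to0$, then $\vt_0\to0$, and apply Lemma \ref{lem:unif}. The last assertion follows by taking $\tau$ constant, or equal to the first time at which the norm reaches a given level.
\end{proof}

A sequence which alternates between two solutions with the same data is admissible. This proves the uniqueness in Theorem \ref{thm:main}. Interlacing a sequence of solutions with the solution for the limiting data proves the continuous dependence.

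\section{Existence}\label{sec:ex}
\subsection{Solutions of the regularised equation}
We use It\^o's formula for $\int_US(x,t,z)\,dx$, where $z\in L^2_tH^1_x$ solves an equation in divergence form with square integrable coefficients, see \cite{Kry}. It holds when $S$ has compact support in $x$. By Hardy's inequality, that restriction can be dropped when $\partial_\xi S(x,t,z)\in L^2_tH^1_0$.

\begin{proposition}\label{prop:reg}
Let $g\in C^1(\bar U\times[0,T])$ and the $\mathcal F_0$-measurable datum $\rho_0$ take values in $I_n$. Then there is a regularised solution of order $n$ with $\rho-g\in L^2(\Omega\times[0,T];H^1_0(U))$ and $q=\delta_0(\xi-\rho)\Phi_n'(\xi)|\nabla\rho|^2$. Two such solutions with $g^1\leq g^2$ on $\Gamma$ satisfy \eqref{eq:contr}.
\end{proposition}

\begin{proof}
We drop the index $n$. The functions $\Phi',\sigma,\sigma',\nu$ are bounded and Lipschitz on $\R$, and $\Phi'\geq c$. We first work with weak solutions of the It\^o equation in $C_tL^2_x\cap L^2_tH^1_x$.

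\emph{Comparison.} Let $z=\rho^1-\rho^2$ and $S_\delta(z)=\int_0^z\theta_\delta$. Then $S_\delta'(z)\in L^2_tH^1_0$, and
\begin{align*}
d\int_US_\delta(z)={}&\int_US_\delta''(z)\Big(\frac12\sum_k|g_k(\rho^1)-g_k(\rho^2)|^2-\nabla z\cdot(J(\rho^1)-J(\rho^2))\Big)dt\\
&+\sum_k\int_US_\delta''(z)f_k(\sigma(\rho^1)-\sigma(\rho^2))\nabla z\cdot dB^k.
\end{align*}
The terms $\frac12F_1\sigma'(\rho^1)^2|\nabla z|^2$ cancel. So for $|z|\leq1$ the bracket is at most $C|z|(1+|\nabla\rho^1|^2+|\nabla\rho^2|^2)$. Since $|z|S_\delta''(z)\leq C\one_{\{0<z<2\delta\}}$, the positive part of the drift and the martingale both vanish as $\delta\to0$. This proves \eqref{eq:contr}, and hence pathwise uniqueness.

\emph{Existence.} Take the Galerkin approximation of $v=\rho-g$ in the Dirichlet eigenbasis of $\Delta$. The projection does not increase the quadratic variation, so the same cancellation bounds the drift of $\|v\|_{L^2}^2$ by $-c\|\nabla v\|_{L^2}^2+C$. The approximations are therefore bounded in $L^2(\Omega;L^\infty_tL^2_x\cap L^2_tH^1_0)$. Their drifts are bounded in $L^2(\Omega\times[0,T];H^{-1})$, and their noise coefficients are bounded in $\ell^2(H^{-1})$. As in \cite{FlG}, their laws are tight in $L^2_tL^2_x\cap C_tH^{-2}$.

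The flux $J$ is affine in $\nabla\rho$ with bounded continuous coefficients, and the tested noise $\int_U\sigma(\rho)f_k\nabla\varphi$ contains no gradient of $\rho$. So every limit point is a martingale solution, and it is continuous in $L^2$ by It\^o's formula. Pathwise uniqueness and the Gy\"ongy--Krylov lemma \cite[Lem.~1.1]{GK} give a solution on the original probability space.

The constants $\frac1{2n}$ and $2n$ solve the equation, because $\sigma$ and $\sigma'$ vanish at these values. By comparison $\frac1{2n}\leq\rho\leq2n$. It\^o's formula gives \eqref{eq:kin} with the stated $q$, and the other points of Definition \ref{def:sol} are immediate.
\end{proof}

\subsection{Existence of solution to the generalised Dean--Kawasaki equation}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\rho_{0,n}=T_n\rho_0$. Mollify $T_nb$ to obtain $C^1$ functions with values in $I_n$ whose boundary values $b_n$ satisfy $\Psi(b_n)\to\Psi(b)$ in $L^1(\Gamma)$. The solutions $\rho_n$ from Proposition \ref{prop:reg} form an admissible sequence. By Theorem \ref{thm:stab} they converge to a predictable process $\rho$ which is continuous in $L^1_r$. We check Definition \ref{def:sol}.

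\emph{Integrability and local regularity.} Lemma \ref{lem:unif} and Fatou's lemma give $\E\iint|\Psi(\rho)|<\infty$. By \eqref{eq:struct} this implies point 1. The bound on $Q_n(I_k)$ shows that $T_k\rho_n$ is bounded in $L^2(\Omega\times[0,T];H^1_{loc})$, so $T_k\rho$ belongs to this space.

\emph{The kinetic measure.} Let $\varphi\in C_c^\infty(U)$ and $\zeta\in C_c^\infty((0,\infty))$. Every term of \eqref{eq:E} for $\rho_n$ other than the measure term converges in probability, uniformly in $t$. Hence so does $\int_0^t\int\zeta'\varphi\,dq_n$.

For $h\in C_c^\infty((0,\infty))$ and large $M$, the function $h-(\int h)\theta_M'$ is the derivative of such a $\zeta$. Also $\limsup_n\int\theta_M'\,dQ_n\to0$ as $M\to\infty$. Therefore $\int_0^t\int h\varphi\,dq_n$ converges in probability, uniformly in $t$, to a continuous adapted process.

Take a countable dense family of pairs $(h,\varphi)$. Along a subsequence, $q_n$ converges vaguely almost surely to a kinetic measure $q$ with no atoms in time. Equation \eqref{eq:kin} holds for products $\varphi\zeta$, and then for all $\psi$ by density.

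Almost surely, $T_k\rho_n\to T_k\rho$ in $L^2_tL^2_x$ and weakly in $L^2_tH^1_{loc}$ along this subsequence. Point 3 follows by lower semicontinuity. By Fatou's lemma, $\int\vt'\,dQ\leq Z(\vt)$. Since $s^{-1}\one_{[s,2s]}\leq C(\theta'_{3s/4}+\theta'_s+\theta'_{3s/2})$, point 4 follows.

\emph{The boundary condition.} Fix $k$, and let $\zeta=1-|\vt|$ be equal to $1$ on $I_k$. Apply \eqref{eq:K} to $\rho_n$ and $\rho_m$ with the test function $\gamma\varphi_\gamma$. The functions $S_\zeta,G_\zeta,H_\zeta$ are bounded, and $\gamma D_\gamma\geq c\gamma^{-1}$ on $\{r<\gamma\}$ for small $\gamma$. Hence
\[
\frac{c_k}\gamma\,\E\int_0^T\!\int_{\{r<\gamma\}}|T_k\rho_n-T_k\rho_m|\leq C_\vt\gamma+C\|\Psi(b_n)-\Psi(b_m)\|_{L^1(\Gamma)}+C\int\vt'\,d(Q_n+Q_m).
\]
Let $m\to\infty$. Then let $\gamma\to0$, using that $\rho_n$ attains the boundary value $b_n$. Finally let $n\to\infty$ and $\vt\to0$. This gives
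\[
\gamma^{-1}\E\int_0^T\int_{\{r<\gamma\}}|T_k\rho-T_kb(x^*,t)|\to0
\]
for each $k$, which implies the boundary condition because $b$ is finite.

\emph{Contraction.} If $b^1\leq b^2$, the approximations can be chosen with $b_n^1\leq b_n^2$. Since $T_n$ is non-decreasing and $1$-Lipschitz, \eqref{eq:contr} follows from Proposition \ref{prop:reg} and Fatou's lemma.
\end{proof}

\section{Non-existence}\label{sec:non}
In this section $b$ does not depend on time. The function $\Psi$ is bounded below in case (R), and $\Psi_-\leq C+\Sigma_-$ in case (S). Theorem \ref{thm:non} therefore follows from the next two propositions.

\begin{proposition}[Large boundary values]\label{prop:high}
If a solution exists, then $\Psi(b)_+\in L^1(\partial U)$.
\end{proposition}

\begin{proof}
Let $\zeta=\theta_2-\theta_M$ with $M\geq4$. As in Lemma \ref{lem:cut}, we have $A_\zeta\geq0$, $|G_\zeta|\leq C_1(1+A_\zeta)$ and $|H_\zeta|\leq C\sigma^*$, uniformly in $M$.

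Take $\varphi=e^{\phi/\gamma}-1$, so that $\Delta\varphi=e^{\phi/\gamma}(\gamma^{-2}|\nabla\phi|^2-\gamma^{-1})$. For a fixed small $\gamma$ we have $\Delta\varphi\geq C_1|\nabla\varphi|$ on the collar. Thus $A_\zeta\Delta\varphi+G_\zeta\cdot\nabla\varphi$ is at least $-C$ on the collar, and at least $-C(1+\Psi_+)$ off it.

Choose $t>0$ with $\E\|\rho(t)\|_{L^1_r}<\infty$, and take expectations in \eqref{eq:E}. Since $\zeta'\leq\theta_2'$, point 1 of Definition \ref{def:sol} gives $t\int_{\partial U}A_\zeta(b)\partial_n\varphi\leq C$. Let $M\to\infty$ and use \eqref{eq:struct}.
\end{proof}

\begin{proposition}[Small boundary values]\label{prop:low}
Assume (S) and $\Sigma(b)_-\notin L^1(\partial U)$. Then every solution vanishes identically. This remains true if the decay at zero is dropped from Definition \ref{def:sol} and point 1 is weakened to $\E\iint\sigma^*(\rho\wedge1)<\infty$.
\end{proposition}

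\begin{proof}
Lemma \ref{lem:bdry} used neither the decay at zero nor point 1. Let $\mathcal A=-\nabla\cdot(F_1\nabla)$ with Dirichlet conditions, and let $(\lambda_j,e_j)$ be its orthonormal eigenpairs. Put $\mathcal G_\epsilon=\mathcal A^{-1}e^{-\epsilon\mathcal A}$. This operator preserves positivity and maps $L^\infty$ into $\mathcal T$, with norm bounded uniformly in $\epsilon\geq0$.

Fix $0\leq h\in C_c^\infty((0,\infty))$, let $\zeta=\theta_\beta-\theta_2$ with $\beta\leq\frac14$, and set $u=h(\rho)$ and $v=S_\zeta(\rho)$. The process
\[
Y=\int_Uv\,\mathcal G_\epsilon u=\sum_j\lambda_j^{-1}e^{-\epsilon\lambda_j}\langle v,e_j\rangle\langle u,e_j\rangle
\]
is bounded uniformly in $\beta$ and $\epsilon$. By \eqref{eq:E} each factor is a continuous semimartingale. The norms $\|e_j\|_{W^{2,p}}$ grow polynomially in $\lambda_j$, so for $\epsilon>0$ we may apply the product rule term by term. Three contributions to $\E(Y_T-Y_0)$ arise. The constants below do not depend on $\beta$ or $\epsilon$.

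The first contribution is the drift in \eqref{eq:E} for the cutoff $h'$, tested with $\mathcal G_\epsilon v$. It is bounded by a constant depending on $h$.

The second is the covariation. Its density is at most $C\sum_k\|N_k^\zeta\|_{H^{-1}}\|N_k^{h'}\|_{H^{-1}}$. This is bounded, because $\sigma_\zeta$ and $\zeta\sigma$ are bounded by $C\sup_{[0,4]}|\sigma|$.

The third is the drift in \eqref{eq:E} for $\zeta$, tested with $\varphi=\mathcal G_\epsilon u\geq0$. Here
\[
A_\zeta\Delta\varphi+G_\zeta\cdot\nabla\varphi=-\tfrac12\Sigma_\zeta\,e^{-\epsilon\mathcal A}u+\Phi_\zeta\Delta\varphi+\big(\nu_\zeta-\tfrac12(\zeta\sigma\sigma'+R_\zeta)F_2\big)\cdot\nabla\varphi.
\]
The functions $\Phi_\zeta$ and $\nu_\zeta$ are bounded. By (S) and Lemma \ref{lem:cut},
\[
\big(|\zeta\sigma\sigma'|+|R_\zeta|+|H_\zeta|\big)(\rho)\leq C(1+\sigma^*(\rho\wedge1)),
\]
which is integrable. The measure term satisfies $-\E\int\zeta'\varphi\,dq\leq CQ([2,4])$, since $\zeta'\geq0$ below $2$. On the boundary, $A_\zeta(b)\leq C-c\,\Sigma_\zeta(b)_-$ by non-degeneracy.

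Collecting terms and letting $\epsilon\to0$, we obtain
\[
c\,\E\int_0^T\!\int_{\partial U}\Sigma_\zeta(b)_-\,\partial_n\mathcal G_0h(\rho)\leq C+\frac12\E\iint|\Sigma_\zeta(\rho)|h(\rho)\leq C,
\]
where the last step uses the compact support of $h$. As $\beta\to0$, $\int_{\partial U}\Sigma_\zeta(b)_-\to\infty$. Hence $\min_{\partial U}\partial_n\mathcal G_0h(\rho(t))=0$ almost surely for almost every $t$. By the Hopf lemma, $h(\rho(t))=0$. Since $h$ is arbitrary and $\rho$ is continuous in time, $\rho\equiv0$.
\end{proof}

\begin{remark}
By Remark \ref{rem:pop}, Proposition \ref{prop:low} applies to solutions in the sense of \cite{Pop}. The simplest counterexample to the existence theorem there can be checked directly. Take $U=(0,\pi)$, $\Phi(\xi)=\xi$, $\sigma(\xi)=\sqrt\xi$, $\nu=0$, $\bar f=0$ and $\xi^F=B^1$. Then \eqref{eq:E} with $\varphi=\sin x$ and $\zeta=\theta_\beta-\theta_2$ gives
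\[
\E\iint\sin x\int_0^\rho\zeta(\xi)\Big(1+\frac1{8\xi}\Big)d\xi\leq C
\]
uniformly in $\beta$. Letting $\beta\to0$ forces $\rho\equiv0$, so no solution starts from $\rho_0\neq0$.
\end{remark}

\section{Degenerate noise and regular data}\label{sec:last}
\subsection{Degenerate noise}\label{sec:deg}
In the setting of Theorem \ref{thm:deg}, $\Sigma(\rho)$ is not known to be integrable, and $\rho$ may vanish on a large set. The troublesome term is $R_\zeta\nabla\cdot F_2$. We control it by testing with a regularisation of $\log F_1$.

\begin{proof}[Proof of Theorem \ref{thm:deg}]
We may assume $b_0\leq1$, and we use only boundary data $b_n\geq b_0$. The bound \eqref{eq:struct} holds on $[1,\infty)$, and $\sigma\sigma'$ and $\sigma^*$ are bounded on $(0,1]$, uniformly for the regularised coefficients. So Lemmas \ref{lem:cut}, \ref{lem:tail} and \ref{lem:unif} hold with $\vt=\theta_M$, with $\Psi_+$ in place of $|\Psi|$, and with $e_\vt=0$ on $[0,M]$. It remains to treat the lower cutoff.

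\emph{Step 1: low levels do not see the boundary.} Let $I\subset(0,b_0)$ be compact. By \eqref{eq:unw} there is an interval $I'$ below $I$ with $\E q(U\times I'\times[0,T])<\infty$. Choose $0\geq\zeta\in C_c^\infty((0,b_0))$ with $\zeta'\geq\one_I-C\one_{I'}$. Then $A_\zeta\geq0$ and $A_\zeta(b)=0$. Using \eqref{eq:E} with $\varphi_\gamma$ and letting $\gamma\to0$ gives $\E q(U\times I\times[0,T])<\infty$.

Hence $\zeta(\rho)\in L^2(\Omega\times[0,T];H^1_0)$ for every $\zeta\in C_c^\infty((0,b_0))$. By Hardy's inequality, the cutoff $\theta(r/\epsilon)$ can be removed from \eqref{eq:kin} and \eqref{eq:Kloc}. So for such $\zeta$, the expectation of \eqref{eq:E} holds without the surface integral for every Lipschitz $\varphi$ with bounded Laplacian. The same is true of \eqref{eq:K} when $\zeta,\varphi\geq0$.

Take $\varphi=1$ and $\zeta=\theta_\beta-\theta_{\beta'}$, and let $\beta'\to0$ along the sequence in \eqref{eq:unw}. We get
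\begin{equation}\label{eq:lowq}
\E\int\theta_\beta'\,dq\leq C\beta+\Big|\E\iint H_{\theta_\beta}(\rho)\Big|+\limsup_{\beta'\to0}\Big|\E\iint H_{\theta_{\beta'}}(\rho)\Big|\leq C.
\end{equation}

\emph{Step 2: the zero order term.} Call $K=[\beta_-,2\beta_+]\subset(0,b_0)$ a \emph{range} if $4\beta_-\leq\beta_+$. Put $\zeta=\theta_{\beta_-}-\theta_{\beta_+}$ and $L=\int\zeta\sigma'^2$. For $[\beta,2\beta]\subset K$ and $u\notin K$ we have
\[
H_{\theta_\beta}(u)=\tfrac12c_\beta\one_{\{u<\beta\}}\nabla\cdot F_2,\qquad\Sigma_\zeta(u)=-L\one_{\{u<\beta\}},\qquad\text{where }c_\beta=\int\theta_\beta'\sigma\sigma'.
\]
The quantities $c_\beta$ and $H_{\theta_\beta}$ are bounded, and $|\Sigma_\zeta|\leq L$. Given two solutions, or regularised solutions of order large enough for $K$, let
\[
m(K)=\sum_{i=1}^2\E\iint\one_K(\rho^i).
\]
Call $K$ \emph{$\varepsilon$-good} if for all such pairs, all $\tau$ and all $[\beta,2\beta]\subset K$,
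\begin{equation}\label{eq:good}
\Big|\E\int_0^\tau\!\int_U[H_{\theta_\beta}]\Big|+\sum_{i=1}^2\Big|\E\int_0^\tau\!\int_UH_{\theta_\beta}(\rho^i)\Big|\leq Cm(K)+\varepsilon.
\end{equation}
We claim that for every $\varepsilon$ and every small $\beta_+$ there is a good range with that $\beta_+$.

If $\Sigma(0)>-\infty$, then $c_\beta^2\leq C\int_\beta^{2\beta}\sigma'^2\to0$, and the claim follows. Suppose $\Sigma(0)=-\infty$, and let $\ell=\frac12\log(F_1+\delta)$. Then
\[
\nabla\cdot(F_1\nabla\ell)=\frac{F_1}{F_1+\delta}\nabla\cdot F_2+\frac{2\delta|F_2|^2}{(F_1+\delta)^2}\longrightarrow\nabla\cdot F_2\quad\text{in }L^1(U)\text{ as }\delta\to0.
\]
Here we used $|F_2|^2\leq CF_1$, and that $\nabla\cdot F_2=0$ almost everywhere on $\{F_1=0\}$ because $F_1\in W^{2,2}_{loc}$.

Use \eqref{eq:E} with $\varphi=\ell$, and \eqref{eq:K} with both of $\varphi=\|\ell\|_\infty\pm\ell$. By \eqref{eq:lowq}, all terms not containing $\Sigma_\zeta$ are bounded independently of $K$. Hence
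\[
\Big|\E\int_0^\tau\!\int_U[\Sigma_\zeta]\nabla\cdot(F_1\nabla\ell)\Big|+\sum_{i=1}^2\Big|\E\int_0^\tau\!\int_U\Sigma_\zeta(\rho^i)\nabla\cdot(F_1\nabla\ell)\Big|\leq C_\delta.
\]
So the left hand side of \eqref{eq:good} is at most
\[
Cm(K)+C\|\nabla\cdot F_2-\nabla\cdot(F_1\nabla\ell)\|_{L^1}+C_\delta/L.
\]
Choose $\delta$ small, and then $\beta_-$ so small that $L$ is large. This proves the claim.

\emph{Step 3: choice of the lower cutoff.} For a fixed solution, $m(K)\to0$ as $\beta_+\to0$. So the upper limit in \eqref{eq:lowq} is zero. It is also zero for a regularised solution, which is bounded below.

Fix $N\geq1/\varepsilon$ disjoint $\varepsilon$-good ranges in $(0,\varepsilon)$. For any two late members $\rho_n,\rho_m$ of an admissible sequence, one of these ranges has $m(K)\leq C\varepsilon$. For every $[\beta,2\beta]\subset K$ we then have
\begin{equation}\label{eq:lowfin}
\E\int\theta_\beta'\,d(q_n+q_m)+\sup_\tau\Big|\E\int_0^\tau\!\int_U[H_{\theta_\beta}]\Big|\leq C\varepsilon.
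\end{equation}

\emph{Step 4: conclusion.} In the proof of Theorem \ref{thm:stab} take $\zeta=\theta_\beta-\theta_M$ and $\zeta_0=\theta_\beta-\theta_{M_0}$, where $\beta$ is the left endpoint of the range chosen in Step 3. There are only $N$ possible values of $\beta$. The function $G_{\zeta_0}$ is a continuous function of $\Phi_{\zeta_0}(u)$, uniformly in $x$. Hence $|[G_{\zeta_0}]|\leq\varepsilon+C_0[A_\zeta]$, with $C_0$ depending on $\varepsilon$ and $M_0$.

By \eqref{eq:lowfin}, the lower cutoff contributes at most $C\varepsilon+C\int_U(1-\varphi_\gamma)$, with $C$ independent of $\gamma$. Let $M\to\infty$, then $\gamma\to0$, then $M_0\to\infty$, and finally $\varepsilon\to0$. This proves the stability theorem.

The existence proof is unchanged, with \eqref{eq:lowfin} in place of the lower part of $Z(\vt)$ and passing to subsequences along which the chosen range is constant. In particular, Fatou's lemma gives $\E\int\theta_\beta'\,dq\leq C\varepsilon$ for all $[\beta,2\beta]$ in that range. This implies \eqref{eq:unw} for the limit.
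\end{proof}

\subsection{Regular data}
For integrable boundary data, the boundary condition cannot be stated in $H^1_0$. For smooth data we recover that formulation.

\begin{proposition}
In the setting of Theorem \ref{thm:main} or Theorem \ref{thm:deg}, suppose that $\rho_0\in L^1(\Omega;L^1(U))$ and $\sigma^2\leq C(1+\xi+\Phi)$. Suppose also that $b$ is the restriction of a non-negative $g\in C^2(\bar U\times[0,T])$. Then $\rho$ is almost surely continuous in $L^1(U)$, and
\[
T_k\rho-T_kg\in L^2(\Omega\times[0,T];H^1_0(U))\ \text{ for all }k,\qquad\lim_{M\to\infty}\E q(U\times[M,M+1]\times[0,T])=0.
\]
Thus $\rho$ is also a stochastic kinetic solution in the sense of \cite{Pop}.
\end{proposition}

\begin{proof}
Construct $\rho_n$ using smooth truncations $g_n$ of $g$, with $g\leq g_n\leq g\vee\frac2n$ and $g_n\geq\frac1n$. For $M>1+\sup g$, It\^o's formula needs no spatial cutoff and gives
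\[
\E\int_US_{\theta_M}(\rho_n(\tau))+\E\int_0^\tau\!\int\theta_M'\,dq_n\leq\E\int_U(\rho_0-M)_++\E\iint|H_{\theta_M}(\rho_n)|.
\]
By Lemma \ref{lem:unif}, the right hand side tends to zero as $n\to\infty$ and then $M\to\infty$. So $\sup_t\|(\rho(t)-M)_+\|_{L^1(U)}\to0$ in probability, which gives continuity in $L^1(U)$.

Now replace $\theta_M$ by a translate $\zeta$ of a fixed smooth step rising on $[M-1,M+2]$. Then $|H_\zeta(u)|\leq C(1+u+\Psi(u))\one_{\{u>M-1\}}$. The previous bound and Lemma \ref{lem:unif} give the decay of $q$.

For the Sobolev regularity, let $h$ be non-decreasing with $h'\in C_c^\infty((0,\infty))$. In the setting of Theorem \ref{thm:main} let $\lambda=1$. In the setting of Theorem \ref{thm:deg} let $\lambda=\theta_\beta$, with $2\beta$ below $b_0$ and below $\operatorname{supp}h'$. For large $n$, the function $\psi=\lambda(\xi)(h(\xi)-h(g))$ vanishes on $\Gamma$ at $\xi=b_n$. It\^o's formula for $\int_U\int_1^{\rho_n}\psi\,d\xi$ and the $L^1$ bound above give
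\[
\E\int h'\,dq_n\leq C+C\,\E\int\lambda'\,dq_n+C\,\E\iint(h'+\lambda')(\rho_n)|\nabla\rho_n|+\E\iint\lambda(\rho_n)J(\rho_n)\cdot\nabla h(g).
\]
The second term is bounded by \eqref{eq:lowq}, and the third is absorbed by Young's inequality. In the last term write
\[
\lambda J=\nabla\big(A_\lambda(\rho_n)\big)-\Sigma_\lambda F_2+\lambda(\tfrac12\sigma\sigma'F_2-\nu)
\]
and integrate by parts. Since $h(g)\in C^2(\bar U)$, this term is bounded by Lemma \ref{lem:unif} and \eqref{eq:cond}. So $T_k\rho_n-T_kg_n$ is bounded in $L^2(\Omega\times[0,T];H^1_0)$, and we pass to the limit.

Finally, $\sigma^2(\rho)$ and $\nu(\rho)$ are integrable because $\rho$ and $\Psi(\rho)_+$ are.
\end{proof}

\end{document}
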